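\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\{0,1\}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Beating Exhaustive Search for Polynomial Congruences Modulo 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a randomized algorithm which solves any system of degree $d$ congruences modulo $6$ in $n$ Boolean variables in time $2^{(1-\eps)n}$, up to polynomial factors, where $\eps$ has order $(d \log 2d)^{-2}$. The same holds for every modulus with two prime divisors and for variables restricted to arbitrary finite sets. This extends the exponential speedup of Lokshtanov, Paturi, Tamaki, Williams and Yu to systems in two characteristics at once. It follows from a transfer theorem: if the solutions of a family of constraints can be counted exponentially faster than by enumeration, then they can be searched exponentially faster under additional congruences modulo a prime power. We also treat cubic congruences to any modulus and some optimization problems.
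\end{abstract}

\maketitle

\noindent
Throughout, $p$ is a prime, $q = p^v$ with $v \geq 1$, and logarithms are to base $2$. Polynomials are presented as lists of monomials. When the input has length $L$ and consists of polynomials of degree at most $d$ in $n$ variables, $O^*(T)$ means $T \cdot (L+n^d)^{O(1)}$. The implied constants may depend on the moduli, and in $\S$ 4.1 also on $d$.

\section{Introduction}
\noindent
Let $m \geq 2$ and $d \geq 1$ be integers, let $P_1,\ldots,P_r \in \Z[x_1,\ldots,x_n]$ have degree at most $d$, and put
\[ V_m(P_1,\ldots,P_r) = \{ x \in \B^n \mid P_1(x) \equiv \ldots \equiv P_r(x) \equiv 0 \pmod{m} \}. \]
One can decide whether this set is empty by trying all $2^n$ points. The problem contains $d$-SAT, so the natural goal is a running time of $2^{(1-\eps)n}$ with $\eps > 0$ independent of $n$ and $r$. For a long time this was not known in the worst case even for quadratic equations over $\F_2$. In 2017 Lokshtanov, Paturi, Tamaki, Williams and Yu (henceforth LPTWY) achieved it over finite fields. For prime fields their result includes the following.

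\begin{thm}(LPTWY \cite{LPTWY17})
\label{LPTWY}
For each prime $p$ there is $c_p > 0$ such that the common zeros in $\F_p^n$ of polynomials of degree at most $d$ can be counted deterministically in time $O^*(p^{(1-c_p/d)n})$.
\end{thm}

\noindent
Simpler and faster algorithms followed \cite{Williams18}, \cite{BKW19}, \cite{Dinur21}, \cite{DHKW25}. The method also applies to Boolean variables and prime power moduli, as we recall in $\S$ 2.

Now take $m = 6$. If the variables ranged over $\Z/6\Z$, the Chinese Remainder Theorem would split the system into two unrelated ones. Boolean variables tie the two halves together, and we must intersect a variety over $\F_2$ with a variety over $\F_3$. The algorithms above rely on a low degree polynomial which detects solutions. But already a linear congruence modulo $3$ can have degree at least $n-1$ over $\F_2$.

For linear and quadratic congruences one can turn to methods which ignore the characteristic: meeting in the middle \cite{HS74} and counting triangles \cite{Williams05}. In general degree, the best bound we know of in the literature comes from the satisfiability algorithm for $\mathsf{ACC}^0$ circuits.

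\begin{thm}(Williams \cite{Williams14})
For all $m$ and $d$ there is $\delta \in (0,1)$ such that one can decide whether $V_m(P_1,\ldots,P_r)$ is empty in time $O^*(2^{n-n^{\delta}})$.
\end{thm}

\noindent
Our main result replaces $n^{\delta}$ by a constant multiple of $n$.

\begin{thm}(Two Prime Theorem)
\label{MAIN}
Let $m \geq 2$ have at most two distinct prime divisors. There is $c_m > 0$ such that the following hold for every $d \geq 1$, with
\[ \eps = \frac{c_m}{(d \log 2d)^2}. \]
Let $P_1,\ldots,P_r \in \Z[x_1,\ldots,x_n]$ have degree at most $d$, and put $Z = V_m(P_1,\ldots,P_r)$. \\
a) A randomized algorithm running in time $O^*(2^{(1-\eps)n})$ finds a point of $Z$ with probability at least $2/3$ whenever $Z \neq \varnothing$. \\
b) A deterministic algorithm running in the same time computes $\# Z$ modulo each prime divisor of $m$, and finds a point of $Z$ whenever $1 \leq \# Z \leq 2^{\eps n}$. \\
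c) (\textbf{Restricted Variables}) Let $A = \prod_{i=1}^n A_i$, where each $A_i \subset \Z$ is finite with at least two elements. If the congruences have a solution in $A$, then one can be found with probability at least $2/3$ in time $O^*(2^{-\eps n} \cdot \# A)$.
\end{thm}

\noindent
Under the randomized Strong Exponential Time Hypothesis, $\eps$ must tend to $0$ with $1/d$. In degree three we need no assumption on the modulus.

\begin{thm}(Cubic Congruences)
\label{CUBIC}
Let $m_0 \geq 2$ be any integer. \\
a) There is $\eta > 0$ such that the Boolean solutions of a system of congruences of degree at most $3$ modulo $m_0$ can be counted deterministically in time $O^*(2^{(1-\eta)n})$. \\
b) Theorem \ref{MAIN} remains true, with some $\eps = \eps(m,m_0,d) > 0$, if any number of congruences of degree at most $3$ modulo $m_0$ are added to the system.
\end{thm}

\noindent
Our method does not cover systems in which congruences of degree at least $4$ occur modulo three different primes: see $\S$ 3.3.

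Theorem \ref{MAIN} and Theorem \ref{CUBIC}b) are instances of a general principle. By a \textbf{subcube} we mean a subset of $\B^n$ obtained by fixing some of the coordinates.

\begin{thm}(Transfer Theorem)
\label{TRANSFER}
For each prime power $q = p^v$ there is $c_q > 0$ with the following property. Let $0 < \eta \leq 1$. Suppose that membership in $S \subset \B^n$ can be tested in time $O^*(1)$, and that $\#(S \cap C)$ can be computed for any subcube $C$ in time $O^*(2^{(1-\eta)n})$, both deterministically. Let $P_1,\ldots,P_r$ have degree at most $d$, and put
\[ Z = S \cap V_q(P_1,\ldots,P_r), \qquad \eps = \frac{c_q \, \eta}{d \log(2/\eta) \log(2d/\eta)}. \]
a) In deterministic time $O^*(2^{(1-\eps)n})$ one can compute $\# Z$ modulo $p$ and either find a point of $Z$ or certify that
\begin{equation}
\label{DICHOTOMY}
\# Z = 0 \quad \text{or} \quad \# Z > 2^{\eps n}.
\end{equation}
b) If $Z \neq \varnothing$, then a point of $Z$ can be found with probability at least $2/3$ in time $O^*(2^{(1-\eps)n})$.
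\end{thm}

\noindent
Here is the idea when $m = 6$. The two primes play different roles. Solutions of the congruences modulo $3$ are counted \emph{exactly}, on many subcubes. These counts are integers, so we may reduce them modulo $2$ and combine them with a low degree polynomial over $\F_2$ which detects the other congruences, up to a short list of errors. This tells us the parity of $\#(Z \cap C)$ for the subcubes $C$ of small codimension. An odd value leads to a solution by bisection. If all the values are even, the \textbf{Alon-F\"uredi Theorem} gives (\ref{DICHOTOMY}), and random sampling finishes the job.

In $\S$ 2 we prove what we need about a single prime power. These tools are variants of known ones, and we give their sources there. Theorems \ref{TRANSFER} and \ref{MAIN} are proved in $\S$ 3. In $\S$ 4 we prove Theorem \ref{CUBIC} and give applications to optimization.

\section{Preliminaries}

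\subsection{Polynomials on the Cube}
\textbf{} \\ \\ \noindent
A function $f$ from $\B^n$ to a commutative ring is given by a unique multilinear polynomial $\sum_I a_I x^I$ over that ring, where $x^I = \prod_{i \in I} x_i$. Writing $|x| = \sum_i x_i$, we have
\begin{equation}
\label{MOEBIUS}
a_I = \sum_{x \in \B^n} (-1)^{\# I - |x|} f(x) \prod_{i \notin I} (1-x_i).
\end{equation}
We always replace a polynomial by its multilinear form, which does not increase the degree. One can pass between the coefficients and the table of all values with $O(n2^n)$ ring operations, by writing $f = f_0 + x_n f_1$ and recursing on $f_0$ and $f_1$. This is \textbf{Yates's algorithm}.

Let $\binom{n}{\leq s} = \sum_{i \leq s} \binom{n}{i}$, and let $H$ be the binary entropy function. For $0 < \alpha \leq 1/2$ we have $\binom{n}{\leq \alpha n} \leq 2^{H(\alpha)n}$ and $H(\alpha) \leq \alpha \log(e/\alpha)$. For $0 < \gamma \leq 1$ it follows that
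\begin{equation}
\label{THETA}
\binom{n}{\leq \theta(\gamma) n} \leq 2^{\gamma n}, \qquad \text{where } \theta(\gamma) = \frac{\gamma}{8 \log(2/\gamma)}.
\end{equation}

\subsection{Sets With Vanishing Moments}

\begin{thm}(Alon-F\"uredi Theorem, Boolean Case)
\label{AF}
A polynomial of degree at most $e$ over a field which does not vanish identically on $\B^n$ is nonzero at $2^{n-e}$ or more points of $\B^n$.
\end{thm}
\begin{proof}
This is the case of \cite[Thm. 5]{AF93} in which every factor has two elements.
\end{proof}

\noindent
For $I \subset \{1,\ldots,n\}$ let $C_I$ be the subcube on which $x_i = 1$ for all $i \in I$. Clark, Forrow and Schmitt used the Alon-F\"uredi Theorem to show that the solution set of a low degree system modulo prime powers is either empty or large \cite{CFS14}. We need this alternative for a set which is not defined in characteristic $p$. The following standard reformulation has a hypothesis that an algorithm can check.

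\begin{lemma}
\label{MOMENTS}
Let $Z \subset \B^n$ and $s \geq 0$. If $p$ divides $\#(Z \cap C_I)$ whenever $\# I \leq s$, then $\# Z = 0$ or $\# Z \geq 2^{s+1}$.
\end{lemma}
\begin{proof}
The hypothesis says that every polynomial over $\F_p$ of degree at most $s$ sums to zero over $Z$. Define $f: \B^n \to \F_p$ by $f(x) = (-1)^{|x|} \one_Z(x)$. By (\ref{MOEBIUS}), the coefficient of $x^J$ in $f$ is
\[ (-1)^{\# J} \sum_{x \in Z} \prod_{i \notin J} (1-x_i), \]
and this is zero when $n - \# J \leq s$. Thus $f = 0$ or $\deg f \leq n-s-1$. Now use Theorem \ref{AF}.
\end{proof}

\subsection{Polynomials Which Detect Solutions}
\textbf{} \\ \\ \noindent
For $f: \B^n \to \Z$, put $\Delta f = (f^p - f)/p$. This is the Boolean form of the operator of Schanuel and Brink \cite{Schanuel74}, \cite{Brink11}, \cite[$\S$ 2.3]{CFS14}. The function $\Delta f$ is integer-valued, so its multilinear form has integer coefficients, and $\deg \Delta f \leq p \deg f$. If $c$ is a nonzero multiple of $p$, then the $p$-adic valuation of $(c^p-c)/p$ is one less than that of $c$. Hence
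\begin{equation}
\label{DELTA}
f(x) \equiv 0 \pmod{p^v} \iff (\Delta^i f)(x) \equiv 0 \pmod{p} \text{ for all } 0 \leq i < v.
\end{equation}

\begin{lemma}
\label{DETECT}
Let $0 \leq k,t \leq n$ be integers, let $G_1,\ldots,G_t$ have degree at most $d$, and put $V = V_q(G_1,\ldots,G_t)$. \\
a) There is a polynomial $F$ over $\F_p$ of degree at most $tqd$ which equals $\one_V$ on $\B^n$. It can be computed in time $O^*\left(\binom{n}{\leq tqd}\right)$. \\
b) Put $w = k + tv + 1$. There is a polynomial $\Phi$ over $\Z/p^w\Z$ of degree at most $2wqd$ which equals $q^t \one_V$ on $\B^n$. It can be computed in time $O^*\left(q^t \binom{n}{\leq 2wqd}\right)$.
\end{lemma}
\begin{proof}
List the polynomials $\Delta^i G_j$, for $0 \leq i < v$ and $1 \leq j \leq t$, as $g_1,\ldots,g_{tv}$. They have degree at most $p^{v-1}d$ and can be computed in time $O^*(1)$. By (\ref{DELTA}) we have $V = V_p(g_1,\ldots,g_{tv})$. \\
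a) Take $F = \prod_i (1-g_i^{p-1})$, which has degree at most $t(q-1)d$, and multiply in the factors one at a time. \\
b) We use the modulus amplifying polynomial of Beigel and Tarui \cite{BT94}:
\[ M(T) = (1-T^{p-1})^w \sum_{j=0}^{w-1} \binom{w+j-1}{j} T^{(p-1)j}. \]
If $p \nmid c$, the first factor shows that $M(c) \equiv 0 \pmod{p^w}$. The sum is a truncation of the power series $(1-T^{p-1})^{-w}$, so $M(T) \equiv 1 \pmod{T^w}$. Hence $M(c) \equiv 1 \pmod{p^w}$ if $p \mid c$. For $\lambda \in \{0,\ldots,p-1\}^{tv}$ let $g_{\lambda} = \sum_i \lambda_i g_i$, and put
\[ \Phi = \sum_{\lambda} \big( M(g_{\lambda}) - M(g_{\lambda}-1) \big). \]
If $x \in V$, each of the $q^t$ summands is $1$ modulo $p^w$. If $x \notin V$, then $g_{\lambda}(x)$ takes every value modulo $p$ equally often, so $\Phi(x) = 0$. The degree is at most $(2w-1)(p-1)p^{v-1}d \leq 2wqd$. Expanding each summand by Horner's rule gives the running time.
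\end{proof}

\noindent
The choice of $w$ ensures that an integer $N \in [0,2^k]$ is determined by $q^t N$ modulo $p^w$, since this gives $N$ modulo $p^{k+1}$.

\subsection{Counting in Fibers and Compressing a System}
\textbf{} \\ \\ \noindent
The arguments of this subsection follow the method of Chan and Williams \cite{CW16} and of LPTWY \cite{LPTWY17}. A \textbf{$k$-fiber} is a subcube obtained by fixing the first $n-k$ coordinates. Put
\[ \kappa = \frac{n}{100 q^2 d}. \]

\begin{lemma}
\label{FIBERS}
Let $1 \leq k,t \leq \kappa$ be integers, and let $G_1,\ldots,G_t$ have degree at most $d$. The numbers of points of $V_q(G_1,\ldots,G_t)$ in all the $k$-fibers can be computed in total time $O^*(2^{n-k})$.
\end{lemma}
\begin{proof}
In Lemma \ref{DETECT}b) we have $w \leq (v+2)\kappa \leq 2q\kappa$, so $2wqd \leq n/25$. Also $q^t \leq 2^{q\kappa} \leq 2^{n/200}$. Since $H(1/25) < 0.243$, we can compute $\Phi$ in time $O^*(2^{n/4})$. Write $x = (x',y)$ with $y \in \B^k$. Form $\sum_y \Phi(x',y)$ monomial by monomial, and evaluate it at every $x'$ by Yates's algorithm. If the fiber over $x'$ contains $N$ solutions, the value at $x'$ is $q^t N$ modulo $p^w$, and this determines $N$.
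\end{proof}

\noindent
Next we replace a long system by a short one. It matters that the additional solutions so created are not only few but explicitly known.

\begin{lemma}(Compression Lemma)
\label{COMPRESS}
Let $P_1,\ldots,P_r$ have degree at most $d$, and let $t$ be an integer with $1 \leq t \leq \kappa - 1$. In deterministic time $O^*(2^{n-t/5})$ one can find integer linear combinations $G_1,\ldots,G_t$ of the $P_j$ such that the set
\[ E = V_q(G_1,\ldots,G_t) \setminus V_q(P_1,\ldots,P_r) \]
has at most $2^{n-2t/5}$ elements, and one can list these elements.
\end{lemma}
\begin{proof}
Put $V = V_q(P_1,\ldots,P_r)$ and $k = \lceil t/5 \rceil$. \\
Step 1: We build a small supply of candidates, by the powering construction of \cite{AGHP92}. Let $K$ be a field of characteristic $p$ with $2r \leq \# K \leq 2pr$, and let $\Tr: K \to \F_p$ be the trace. For $\alpha,\beta \in K$ put
\[ G_{\alpha,\beta} = \sum_{j=1}^r \Tr(\beta \alpha^{j-1}) P_j, \]
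where the traces are read as integers in $[0,p-1]$.

Let $x \in \B^n \setminus V$. We claim that $G_{\alpha,\beta}(x) \not\equiv 0 \pmod{q}$ for at least a quarter of the pairs $(\alpha,\beta)$. Indeed, write $P_j(x) = p^e c_j$, where $e < v$ and the integers $c_j$ are not all divisible by $p$. Then
\[ p^{-e} G_{\alpha,\beta}(x) \equiv \Tr \Big( \beta \sum_{j=1}^r c_j \alpha^{j-1} \Big) \pmod{p}. \]
The inner sum is nonzero for at least half of the $\alpha$. For each of these the trace is nonzero for at least half of the $\beta$. \\
Step 2: Suppose $G_1,\ldots,G_{i-1}$ have been chosen. Let $G_i$ be a candidate which minimizes $\# V_q(G_1,\ldots,G_i)$. By Lemma \ref{FIBERS} it can be found in time $O^*(2^{n-k})$. Every candidate vanishes modulo $q$ on $V$, so by Step 1 and averaging,
\[ \# \big( V_q(G_1,\ldots,G_i) \setminus V \big) \leq \frac{3}{4} \, \# \big( V_q(G_1,\ldots,G_{i-1}) \setminus V \big). \]
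Therefore $\# E \leq (3/4)^t 2^n \leq 2^{n-2t/5}$. \\
Step 3: A $k$-fiber meets $E$ if and only if, for some $j$, it contains more points of $V_q(G_1,\ldots,G_t)$ than of $V_q(G_1,\ldots,G_t,P_j)$. Since $t+1 \leq \kappa$, we can identify these fibers with $r+1$ applications of Lemma \ref{FIBERS}. There are at most $\# E$ of them. Examining all of their points takes time $O^*(2^k \cdot \# E) = O^*(2^{n-t/5})$.
\end{proof}

\noindent
In particular we obtain the Boolean, prime power form of Theorem \ref{LPTWY}.

\begin{cor}
\label{ONEPRIME}
Let $P_1,\ldots,P_r$ have degree at most $d$, let $C$ be a subcube, and put $\eta = 1/(500q^2 d)$. Then $\#(V_q(P_1,\ldots,P_r) \cap C)$ can be computed deterministically in time $O^*(2^{(1-\eta)n})$.
\end{cor}
\begin{proof}
The conditions defining $C$ are linear congruences modulo $q$, so we may include them among the $P_j$. Note that $\eta n = \kappa/5$. If $\kappa < 2$, exhaustive search is fast enough. Otherwise apply Lemma \ref{COMPRESS} with $t = \lfloor \kappa \rfloor - 1$, count $V_q(G_1,\ldots,G_t)$ by Lemma \ref{FIBERS} with $k = t$, and subtract $\# E$.
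\end{proof}

\section{The Two Prime Theorem}

\subsection{Proof of the Transfer Theorem}

\begin{proof}
With $\theta$ as in (\ref{THETA}), put
\[ \tau = \frac{\theta(\eta/2)}{100 q^2 d}, \qquad \eps_0 = \theta(\tau/10), \qquad t = \lfloor \tau n \rfloor, \qquad s = \lfloor \eps_0 n \rfloor. \]
Up to factors depending only on $q$, the number $\tau$ is $\eta/(d \log(2/\eta))$ and $\log(20/\tau)$ is $\log(2d/\eta)$. So for a suitable $c_q$ we have $\eps \leq \eps_0 \leq \tau/10$.

If $t = 0$, then $\eps n < 1$ and exhaustive search is fast enough. Assume $t \geq 1$. Since $\theta(\eta/2) \leq 1/32$, we have $t \leq \kappa/32$, and hence $t \leq \kappa-1$. \\
a) Step 1: Apply the Compression Lemma to get $G_1,\ldots,G_t$ and the list $E$. Let $F = \sum_J a_J x^J$ be the polynomial over $\F_p$ given by Lemma \ref{DETECT}a). Its degree is at most $tqd \leq \theta(\eta/2)n$. By (\ref{THETA}) it has at most $2^{\eta n/2}$ terms and is computed in time $O^*(2^{\eta n/2})$. \\
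Step 2: Let $C$ be any subcube. The set $V_q(G_1,\ldots,G_t)$ is the disjoint union of $V_q(P_1,\ldots,P_r)$ and $E$. Summing $F$ over $S \cap C$ therefore gives
\begin{equation}
\label{KEY}
\#(Z \cap C) \equiv \sum_J a_J \, \#(S \cap C \cap C_J) - \#(E \cap S \cap C) \pmod{p}.
\end{equation}
Each $C \cap C_J$ is empty or a subcube, so by hypothesis the sum can be computed in time $O^*(2^{\eta n/2} \cdot 2^{(1-\eta)n})$. The last term is found by going through the list $E$. Thus we can compute $\#(Z \cap C)$ modulo $p$ in time $O^*(2^{(1-\tau/5)n})$, and this bound also covers Step 1. Taking $C = \B^n$ gives $\# Z$ modulo $p$. \\
Step 3: Carry out Step 2 for every $C = C_I$ with $\# I \leq s$. By (\ref{THETA}) there are at most $2^{\tau n/10}$ such sets $I$, so the total time is $O^*(2^{(1-\tau/10)n})$.

Suppose that one of these counts is not divisible by $p$. Split the corresponding subcube in half along a free coordinate. On at least one half the count is again not divisible by $p$, and Step 2 finds such a half. After at most $n$ bisections we reach a single point, which lies in $Z$.

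If instead all the counts are divisible by $p$, Lemma \ref{MOMENTS} shows that $\# Z = 0$ or $\# Z \geq 2^{s+1} > 2^{\eps n}$. \\
b) Run the algorithm of part a). If it finds no point, test $\lceil 2 \cdot 2^{(1-\eps)n} \rceil$ independent uniformly random points of $\B^n$. When $Z \neq \varnothing$, (\ref{DICHOTOMY}) shows that they all miss $Z$ with probability at most $e^{-2} < 1/3$.
\end{proof}

\subsection{Proof of the Two Prime Theorem}

\begin{proof}
a), b) If $m$ is a prime power, use Corollary \ref{ONEPRIME} and bisection. Otherwise $m = qq'$ with $q$ and $q'$ coprime prime powers, and
\[ Z = S \cap V_q(P_1,\ldots,P_r), \qquad S = V_{q'}(P_1,\ldots,P_r). \]
By Corollary \ref{ONEPRIME}, the set $S$ satisfies the hypotheses of Theorem \ref{TRANSFER} with $\eta = 1/(500 q'^2 d)$. The resulting $\eps$ is at least $c_m (d \log 2d)^{-2}$ for some $c_m > 0$. Exchanging $q$ and $q'$ gives $\# Z$ modulo the other prime. \\
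c) Independently for each $i$, choose a uniformly random two element subset $\{a_i,b_i\}$ of $A_i$. Substitute $a_i + (b_i-a_i)x_i$ for the $i$th variable, which does not increase degrees, and apply part a). A given solution in $A$ lies in $\prod_i \{a_i,b_i\}$ with probability $2^n/\# A$. So $\lceil 2^{1-n} \# A \rceil$ independent rounds all fail with probability at most $e^{-4/3} < 1/3$.
\end{proof}

\subsection{Decision Versus Counting}
\textbf{} \\ \\ \noindent
Reducing a decision problem to counting modulo a prime goes back to Valiant and Vazirani \cite{VV86}, and it is the basis of the algorithms of \cite{BKW19} and \cite{Dinur21} over $\F_2$. Their random hashing could replace Lemma \ref{MOMENTS} in the proof of Theorem \ref{MAIN}a), though it would not give the deterministic search in part b). The passage between characteristics takes place in (\ref{KEY}).

The Transfer Theorem takes exact counts as input and returns counts only modulo $p$. For this reason we cannot apply it a second time to bring in a third prime.

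\begin{ques}
\label{QUES}
For fixed $d \geq 4$, can $\# V_6(P_1,\ldots,P_r)$ be computed exactly in time $O^*(2^{(1-\eta)n})$ for some $\eta > 0$?
\end{ques}

\noindent
By Theorem \ref{TRANSFER}, a positive answer would give an exponential speedup for solving congruences of degree $d$ modulo $30$.

\section{Further Applications}

\subsection{Cubic Congruences to Any Modulus}
\textbf{} \\ \\ \noindent
Fix $m_0 \geq 2$, a prime power $q$ and a degree $d$, and put $\zeta = e^{2\pi i/m_0}$. Theorem \ref{CUBIC} will follow from a counting result.

\begin{thm}
\label{COUNT}
There is $\eta = \eta(m_0,q,d) > 0$ with the following property. The Boolean solutions of a system consisting of congruences of degree at most $3$ modulo $m_0$ and congruences of degree at most $d$ modulo $q$ can be counted deterministically in time $O^*(2^{(1-\eta)n})$.
\end{thm}

\noindent
We divide the variables into two large blocks and a small one, much as Alman, Chan and Williams did for MAX-SAT \cite{ACW16}. Two more tools are needed.

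\begin{thm}(Coppersmith \cite{Coppersmith82})
\label{COPPERSMITH}
Fix $\delta > 0$. If $N' \leq N^{0.1}$, then the product of an $N \times N'$ matrix and an $N' \times N$ matrix with $b$-bit integer entries can be computed in time $O(N^{2+\delta}) \cdot (b \log N)^{O(1)}$.
\end{thm}

\noindent
The next lemma is the non-rigidity of the Walsh-Hadamard matrix, discovered by Alman and Williams \cite{AW17}, for $m_0$th roots of unity; see also \cite{DL20}.

\begin{lemma}
\label{RIGID}
Let $\gamma = 1/(200 m_0^2)$ and $k \geq 10 m_0$. For each $a \in (\Z/m_0\Z)^k$ there is $h_a \in \Z[\zeta][y_1,\ldots,y_k]$ of degree at most $k/10$ such that the set
\[ Y_a = \{ y \in \B^k \mid h_a(y) \neq \zeta^{a \cdot y} \} \]
has at most $2m_0 \cdot 2^{(1-\gamma)k}$ elements. The coefficients and values of all the $h_a$, and the sets $Y_a$, can be tabulated in time $(2m_0)^k k^{O(1)}$.
\end{lemma}
\begin{proof}
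For $c \in \Z/m_0\Z$, let $k_c$ be the number of $i$ with $a_i = c$, and let $W_c(y)$ be the sum of the corresponding $y_i$. The integers within distance $k/(20m_0)$ of $k_c/2$ form a nonempty interval $[b_c,b_c+e_c]$ with $e_c \leq k/(10m_0)$. Put
\[ h_a(y) = \prod_{c} \left( \zeta^{c b_c} \sum_{j=0}^{e_c} \binom{W_c(y)-b_c}{j} (\zeta^c-1)^j \right). \]
This has degree at most $k/10$. Its values on $\B^k$ lie in $\Z[\zeta]$, and hence so do its multilinear coefficients. By the Binomial Theorem, the factor indexed by $c$ equals $\zeta^{c W_c(y)}$ whenever $W_c(y) \in [b_c,b_c+e_c]$. By Hoeffding's inequality, this condition fails for a fraction at most $2e^{-\gamma k}$ of the points $y$. Summing over $c$ gives the bound on $\# Y_a$. For the last assertion, evaluate the formula at every pair $(a,y)$ and apply Yates's algorithm.
\end{proof}

\begin{lemma}
\label{EXPSUM}
There is $\rho > 0$ such that the following holds for large $n$, with $k = \lfloor \rho n \rfloor$. Let $V = V_q(G_1,\ldots,G_t)$, where $t \leq k$ and $\deg G_j \leq d$, and let $Q \in \Z[x_1,\ldots,x_n]$ have degree at most $3$. Then $\sum_{x \in V} \zeta^{Q(x)}$ can be computed exactly in time $O^*(2^{n-\gamma k})$.
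\end{lemma}
\begin{proof}
Write $x = (u,u',y)$, where $y$ has $k$ coordinates and the others are divided as evenly as possible between $u$ and $u'$. Let $N = 2^{\lceil (n-k)/2 \rceil}$, and let $w \leq (v+2)k$ and $\Phi$ be as in Lemma \ref{DETECT}b). Choose $\rho$ so small that for large $n$,
\begin{equation}
\label{RHO}
(2m_0 q)^k \binom{n}{\leq 2(v+2)kqd} \leq N^{0.1}.
\end{equation}
Then $\Phi$ and the tables of Lemma \ref{RIGID} are computed in time $O^*(N^{0.1})$.

A monomial of $Q$ which involves both $u$ and $u'$ has degree at most $1$ in $y$. Hence
\[ Q(x) = Q_0(u,u') + Q_1(u,y) + Q_2(u',y) + a(u,u') \cdot y. \]
Put $R(u,u',y) = \zeta^{Q_1(u,y) + Q_2(u',y)} \one_V(u,u',y)$. \\
Step 1: We compute
\[ R_I(u,u') = \sum_y y^I R(u,u',y) \]
for all $u,u'$ and all $I \subset \{1,\ldots,k\}$ with $\# I \leq k/10$. For $b,b' \in \Z/m_0\Z$, let $N_{I,b,b'}(u,u')$ be the number of $y$ such that
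\[ y^I = 1, \quad Q_1(u,y) \equiv b, \quad Q_2(u',y) \equiv b', \quad (u,u',y) \in V. \]
Then $R_I = \sum_{b,b'} \zeta^{b+b'} N_{I,b,b'}$. Expand $\Phi = \sum_J u^J \Phi_J(u',y)$. Modulo $p^w$ we have
\[ q^t N_{I,b,b'}(u,u') \equiv \sum_{(y,J)} \Big( y^I u^J \one_{Q_1(u,y) \equiv b} \Big) \Big( \Phi_J(u',y) \one_{Q_2(u',y) \equiv b'} \Big). \]
The right hand side is the $(u,u')$ entry of a matrix product, and it determines $N_{I,b,b'}(u,u') \in [0,2^k]$. By (\ref{RHO}) the inner dimension is at most $N^{0.1}$, and the two factors can be written down in time $O^*(N^{1.2})$. Theorem \ref{COPPERSMITH} with $\delta = \rho/10$ multiplies them in time $O^*(2^{n-0.9k})$. Since $H(1/10) < 0.47$, there are at most $2^{0.47k}$ sets $I$. So this step takes time $O^*(2^{n-0.43k})$. \\
Step 2: Fix $(u,u')$, let $a$ be the reduction of $a(u,u')$ modulo $m_0$, and write $h_a = \sum_I h_{a,I} y^I$. Then
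\[ \sum_y R(u,u',y) \zeta^{a \cdot y} = \sum_I h_{a,I} R_I(u,u') + \sum_{y \in Y_a} R(u,u',y) \big( \zeta^{a \cdot y} - h_a(y) \big). \]
The right hand side has $O(2^{(1-\gamma)k})$ terms, each available in time $O^*(1)$. Multiply it by $\zeta^{Q_0(u,u')}$ and sum over the $2^{n-k}$ pairs $(u,u')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COUNT}]
We may assume that $n$ is large. Write $m_0 = q_1 \cdots q_{\ell}$ as a product of pairwise coprime prime powers, and put $q_0 = q$. The solution set is $V_0 \cap \ldots \cap V_{\ell}$, where $V_i$ is defined by congruences modulo $q_i$. These have degree at most $d$ for $i = 0$ and at most $3$ for $i \geq 1$.

Let $k$ be as in Lemma \ref{EXPSUM}. Choose a constant $\sigma > 0$ so small that $t = \lfloor \sigma n \rfloor$ satisfies $m_0^t \leq 2^{\gamma k/2}$ and is admissible in the Compression Lemma for each of the $\ell+1$ systems. In particular $t \leq k$. In time $O^*(2^{n-t/5})$ we obtain sets $V_i' = V_{q_i}(G_{i,1},\ldots,G_{i,t})$ containing $V_i$, together with lists of the sets $E_i = V_i' \setminus V_i$.

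By orthogonality of characters, the indicator function of $V_1' \cap \ldots \cap V_{\ell}'$ is the average of the $m_0^t$ functions $\zeta^Q$ with
\[ Q = \sum_{i=1}^{\ell} \frac{m_0}{q_i} \sum_{j=1}^t \lambda_{i,j} G_{i,j}, \qquad 0 \leq \lambda_{i,j} < q_i. \]
Each $Q$ has degree at most $3$. Applying Lemma \ref{EXPSUM} to each of them, with $V = V_0'$, gives $\#(V_0' \cap \ldots \cap V_{\ell}')$ in time $O^*(2^{n-\gamma k/2})$. Finally subtract the number of points of $E_0 \cup \ldots \cup E_{\ell}$ which lie in every $V_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CUBIC}]
a) This is Theorem \ref{COUNT} with no congruences modulo $q$. \\
b) Subcubes are defined by linear congruences, so Theorem \ref{COUNT} also counts the solutions in any subcube. Repeat the proof in $\S$ 3.2, including the cubic congruences in the definition of $S$ and using Theorem \ref{COUNT} in place of Corollary \ref{ONEPRIME}.
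\end{proof}

\subsection{Optimization Subject to Congruences}
\textbf{} \\ \\ \noindent
The set $S$ in the Transfer Theorem need not be defined by congruences. Two classical counting algorithms give the following.

\begin{cor}
Fix a prime power $q$. Let $P_1,\ldots,P_r$ have degree at most $d$, and suppose $V = V_q(P_1,\ldots,P_r)$ is nonempty. Let $f \in \Z[x_1,\ldots,x_n]$ be either \\
(i) linear, with coefficients written in binary; or \\
(ii) quadratic, with coefficients written in unary. \\
Then a point of $V$ at which $f$ is least can be found with probability at least $2/3$ in time $O^*(2^{(1-\eps)n})$, where $\eps = c/(d \log 2d)$ and $c > 0$ depends only on $q$.
\end{cor}
\begin{proof}
For $b \in \Z$ let $S_b = \{x \in \B^n \mid f(x) \leq b\}$. In case (i), the points of $S_b$ in a subcube can be counted in time $O^*(2^{n/2})$, by splitting the variables in half and sorting the partial sums \cite{HS74}. In case (ii), the algorithm of \cite{Williams05} counts the points of a subcube at which $f$ takes a given value in time $O^*(2^{0.8n})$, and $f$ takes only polynomially many values. So Theorem \ref{TRANSFER} applies to $S_b$ with $\eta = 1/5$. Find the least $b$ with $S_b \cap V \neq \varnothing$ by binary search. This makes polynomially many queries, and we repeat each one often enough that the total error probability is at most $1/3$.
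\end{proof}

\noindent
For example, a maximum cut subject to any system of bounded degree equations over $\F_2$ can be found exponentially faster than by trying all cuts.

\end{document}
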